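\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A resolvent proof of the Painlev\'e-II formula]{A resolvent proof of the Painlev\'e-II formula for the higher order finite temperature Airy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothner, Cafasso and Tarricone used an operator-valued Riemann-Hilbert problem to express the Fredholm determinant of the higher order finite temperature Airy kernel through a solution of an integro-differential Painlev\'e-II hierarchy. We derive their formula, for all members of the hierarchy at once, from two resolvent identities and an exchange of the order of integration. The same computation leads to a complete proof of uniqueness. The leading Airy asymptotics determine the solution for the first two members. From the third member on they do not, and the boundary condition has to be imposed in Jost form.
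\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

This paper contains an elementary proof of the main result of Bothner, Cafasso and Tarricone \cite[Theorem 1.2]{BCT}. Their result extends the Tracy-Widom formula to a family of Fredholm determinants built from the higher order Airy function
\begin{equation}\label{Ai}
\Ai_n(y):=\frac1\pi\int_0^\infty\cos\left(\frac{\zeta^{2n+1}}{2n+1}+y\zeta\right)\d\zeta,\qquad y\in\R,\quad n\in\mathbb N=\{1,2,\ldots\}.
\end{equation}

\subsection{The determinant}
Let $w:\R\to(0,1)$ be strictly increasing and differentiable, and suppose that for some $\omega,x_0>0$,
\begin{equation}\label{w}
w(-\infty)=0,\qquad w(+\infty)=1,\qquad 0<w'(x)\le\e^{-\omega|x|}\quad\text{for }|x|\ge x_0.
\end{equation}
Then $\d\sigma(x):=w'(x)\,\d x$ is a probability measure with distribution function $w$. We study
\begin{equation}\label{D}
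D_n(t,\lambda):=\det(I-\lambda K_{t,n})_{L^2(0,\infty)},\qquad K_{t,n}(r,s):=\int_\R\Ai_n(r+z+t)\Ai_n(s+z+t)\,w(z)\,\d z.
\end{equation}
When $w$ is a Fermi factor, Le Doussal, Majumdar and Schehr \cite{DMS} predicted that $D_n(t,1)$ is the limiting distribution function of the largest momentum of free fermions in the trap $q^{2n}$.

\subsection{The hierarchy and its boundary condition}
We first fix the class of functions in which the equations are posed.

\begin{definition}\label{def1}
A function $f(t|x)$ on $\R^2$, smooth in $t$ and measurable in $x$, is \emph{admissible} if there is an $\epsilon>0$ with the following property. For all $j\ge0$ and $T\in\R$ there is an everywhere finite $g\in L^2(\sigma)$ such that
\[
|D_t^jf(t|x)|\le g(x)\,\e^{-\epsilon t},\qquad t\ge T,\quad x\in\R.
\]
We write $\F$ for the set of admissible functions, and $\F_0$ for those that do not depend on $x$.

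A \emph{Volterra operator} is an operator $(Vf)(t)=\int_t^\infty v(t,s)f(s)\,\d s$ with a continuous kernel such that, for some $\epsilon>0$ and every $T$, $|v(t,s)|\le C_T\,\e^{-\epsilon(t+s)}$ for $s\ge t\ge T$.
\end{definition}

We usually suppress $x$, write $f'=D_tf$, and use the bilinear form $\langle f(t),g(s)\rangle:=\int_\R f(t|x)g(s|x)\,\d\sigma(x)$. The antiderivative in \cite{BCT} is normalized by $D_t^{-1}D_tf=f$, which on $\F$ means $D_t^{-1}=-\int_t^\infty$. Written out, the operators of \cite[Definition 1.1]{BCT} are as follows.

\begin{definition}\label{def2}
For $u,f\in\F$ put
\begin{align}
(\Lambda f)(t)&:=f'(t)+\int_t^\infty\langle u(t),u(s)\rangle f(s)\,\d s,\label{Lambda}\\
(\mathcal L^u_\pm f)(t)&:=\im\left[(\Lambda f)(t)\pm\int_t^\infty\langle u(t),f(s)\rangle u(s)\,\d s+(1\pm1)\,u(t)\int_t^\infty\langle u(s),f(s)\rangle\,\d s\right].\label{Lpm}
\end{align}
\end{definition}

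These operators preserve $\F$. The $n$-th member of the integro-differential Painlev\'e-II hierarchy is
\begin{equation}\label{PII}
-(t+x)u(t|x)=\big((\mathcal L^u_+\mathcal L^u_-)^nu\big)(t|x),\qquad(t,x)\in\R^2.
\end{equation}
For instance, $n=1$ gives $(t+x)u=u''-2\langle u,u\rangle u$.

The boundary condition in \cite{BCT} is $u(t|x)\sim\lambda^{\frac12}\Ai_n(t+x)$ as $t\to+\infty$, pointwise in $x$. Since $\Ai_n$ oscillates at $+\infty$ when $n\ge2$, the error must be measured against its envelope $E(y):=\sup_{s\ge y}|\Ai_n(s)|$. The condition then reads
\begin{equation}\label{bc}
u(t|x)=\lambda^{\frac12}\Ai_n(t+x)+o\big(E(t+x)\big),\qquad t\to+\infty,\quad\text{for every }x\in\R.
\end{equation}
For $n=1$ we have $E=\Ai_1$ on $(0,\infty)$, so this is the usual meaning of $\sim$. We say that the boundary condition holds in \emph{Jost form} if, for some Volterra operator $V$ that does not depend on $x$,
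\begin{equation}\label{jost}
u(t|x)=\lambda^{\frac12}\left[\Ai_n(t+x)+\int_t^\infty v(t,s)\Ai_n(s+x)\,\d s\right],\qquad(t,x)\in\R^2.
\end{equation}
This implies \eqref{bc}, because every Volterra operator satisfies
\begin{equation}\label{small}
|(Vf)(t)|\le C\e^{-2\epsilon t}\sup_{s\ge t}|f(s)|,\qquad t\ge0.
\end{equation}

\begin{theo}\label{main}
Let $n\in\mathbb N$, let $\lambda\in\mathbb C$ with $|\lambda|\le1$, and fix a square root $\lambda^{\frac12}$.
\begin{enumerate}
\item Equation \eqref{PII} has a solution $u\in\F$ which satisfies \eqref{jost}, and hence \eqref{bc}. It is smooth in $t$ for every $x$, and for all $t\in\R$,
\begin{equation}\label{TW}
D_n(t,\lambda)=\exp\left[-\int_t^\infty(s-t)\left(\int_\R u^2(s|x)w'(x)\,\d x\right)\d s\right].
\end{equation}
\item This $u$ is the only solution of \eqref{PII} in $\F$ that satisfies \eqref{jost}. For $n=1,2$ it is also the only one that satisfies \eqref{bc}.
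\end{enumerate}
\end{theo}

The restriction on $n$ in the last sentence cannot be removed.

\begin{prop}\label{sharp}
If $n\ge3$, then \eqref{PII} and \eqref{bc} have solutions in $\F$ other than $u$.
\end{prop}

\begin{rem}
Theorem \ref{main} is \cite[Theorem 1.2]{BCT}, for the same weights and parameters, with the uniqueness clause made precise. No class of solutions is named in \cite{BCT}, and uniqueness is inferred in \cite[Remark 6.3]{BCT} from the unique solvability of a Riemann-Hilbert problem. That argument does not cover a solution of \eqref{PII} which is not already known to come from this problem. By Proposition \ref{sharp}, the clause is false for $n\ge3$ if $\sim$ refers only to the leading asymptotics. A sharper reading such as \eqref{jost} is therefore necessary.
\end{rem}

\subsection{Earlier work}
The case $n=1$ of \eqref{TW} is due to Amir, Corwin and Quastel \cite{ACQ}, who adapted the operator calculus of Tracy and Widom \cite{TW}. See also \cite{CCR}. For the step weight and all $n$, the analogous formula was proved by Cafasso, Claeys and Girotti \cite{CCG}. Krajenbrink \cite{Kra} extended the calculus to weighted Hankel compositions, and reached $n=2$ by eliminating auxiliary functions from a chain of differential equations. Bothner \cite{Bot} developed this approach rigorously. The elimination becomes longer as $n$ grows, and the only proof for all $n$ that we know of is the one in \cite{BCT}. It passes through a Fourier conjugation, an operator-valued Riemann-Hilbert problem and an operator-valued Lax pair. This method remains in use, see \cite{BCJT}.

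Our tools are classical. Lemma \ref{lem:res} is the calculus of \cite{TW,ACQ,Kra,Bot}, arranged as a dressing in the sense of Zakharov and Shabat \cite{ZS}. The operator $\Lambda$ is a Lax operator of the constrained KP hierarchy \cite{OS}, for whose recursion operators see also \cite{LTHC}. The kernel $U_k$ in \eqref{Uk} is suggested by the formula of Enriquez, Orlov and Rubtsov \cite{EOR} for the integral part of $\Lambda^k$. Linearizing a hierarchy by the Marchenko equation goes back to \cite{AKNS}, and for Painlev\'e-II to \cite{AS}. The work closest to Section \ref{sec4} is that of Blower and Malham \cite{BM}, who linearize the non-commutative NLS and mKdV evolution hierarchies through an algebra of Hankel operator products. Lemma \ref{lem:inv} is a version of the standard construction of transformation operators \cite{Mar}.

\subsection{Methodology and outline of paper}
To a function $a\in\F$ we attach a kernel $K$ and the function $u=Wa$, where $W$ evaluates the resolvent of $K$ on $(t,\infty)$ at the endpoint $t$. The determinant \eqref{D} corresponds to $a=\lambda^{\frac12}\Ai_n(t+x)$, as we check in Section \ref{sec2}. Section \ref{sec3} shows that $W$ turns $D_t$ into $\Lambda$, and derives \eqref{TW}. In Section \ref{sec4} we write down the iterates of $\mathcal L_\pm^u$ in closed form, which makes elimination unnecessary. The result is one identity, \eqref{key}, by which the linear equation for $a$ implies \eqref{PII} for $u$. These three sections replace Sections 2 to 6 of \cite{BCT} and prove part (1) of Theorem \ref{main}. Section \ref{sec5} reads \eqref{key} in the opposite direction and proves part (2). Appendix \ref{appA} explains why $n\le2$ and $n\ge3$ differ, and proves Proposition \ref{sharp}. No result of \cite{BCT} is used.

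Estimates are uniform on each half-line $[T,\infty)$. Constants may depend on $T$ and on the number of derivatives, and $\epsilon$ may be decreased finitely many times. The exponential bounds justify all differentiations under the integral sign and all uses of Fubini's theorem.

\section{Basic properties of the kernel and the determinant}\label{sec2}

Throughout, $P:=(-1)^nD_t^{2n}+t$.

\begin{lem}\label{lem:Ai}
The function $\Ai_n$ is entire and $P\Ai_n=0$. For all $\epsilon>0$ and $j\ge0$, we have $|\Ai_n^{(j)}(y)|\le C\e^{-\epsilon\Re y}$ on every horizontal strip.
\end{lem}

\begin{proof}
If $\zeta=\xi+\im\eta$ with $0\le\eta\le\epsilon$ and $|\xi|$ large, then $\Im\zeta^{2n+1}\ge\eta\xi^{2n}$. Cauchy's theorem therefore turns \eqref{Ai} into
\begin{equation}\label{contour}
\Ai_n(y)=\frac1{2\pi}\int_{\R+\im\epsilon}\exp\left(\im\frac{\zeta^{2n+1}}{2n+1}+\im y\zeta\right)\d\zeta.
\end{equation}
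Analyticity and the bounds follow. Applying $P$ multiplies the integrand by $\zeta^{2n}+y$, which makes it a total derivative in $\zeta$.
\end{proof}

For any $a\in\F$ define the symmetric kernel
\begin{equation}\label{K}
K(r,s):=\int_0^\infty\langle a(r+y),a(s+y)\rangle\,\d y,\qquad\text{so that}\qquad(\partial_r+\partial_s)K(r,s)=-\langle a(r),a(s)\rangle.
\end{equation}
It is $O(\e^{-\epsilon(r+s)})$, and so are all its derivatives. Let $K_t$ be the operator with this kernel on $L^2(t,\infty)$. Its translate to $L^2(0,\infty)$ is an integral of rank one operators,
\begin{equation}\label{Kt}
\widetilde K_t=\int_t^\infty\!\!\int_\R a(y+\cdot\,|x)\otimes a(y+\cdot\,|x)\,\d\sigma(x)\,\d y,
\end{equation}
where $f\otimes g$ has kernel $f(r)g(s)$. Hence $\widetilde K_t$ is trace class and smooth in $t$, and it tends to zero in trace norm as $t\to+\infty$, together with all its derivatives. We put $\tau(t):=\det(I-K_t)$ and call $a$ \emph{regular} if $\tau(t)\ne0$ for all $t\in\R$.

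\begin{lem}\label{lem:reg}
Let $|\lambda|\le1$ and $a(t|x)=\lambda^{\frac12}\Ai_n(t+x)$. Then $a,xa\in\F$, the function $a$ is regular, and $\tau(t)=D_n(t,\lambda)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:Ai}, since $(1+|x|)\e^{-\epsilon x}\in L^2(\sigma)$ for $\epsilon<\omega/2$. Substituting $z=x+y$ in \eqref{K} gives $\widetilde K_t=\lambda K_{t,n}$.

For $f\in L^2(0,\infty)$ let $\hat f(z):=\int_0^\infty\Ai_n(s+z+t)f(s)\,\d s$. By \eqref{Ai}, $\Ai_n$ is the inverse Fourier transform of a function of modulus one. Plancherel's theorem thus gives $\|\hat f\|_{L^2(\R)}=\|f\|$, first for test functions and then by density. As $0<w<1$, we get for $f\ne0$
\[
0<(f,K_{t,n}f)_{L^2}=\int_\R|\hat f(z)|^2w(z)\,\d z<\|f\|^2.
\]
All eigenvalues of $K_{t,n}$ therefore lie in $(0,1)$, and $\tau(t)\ne0$.
\end{proof}

\section{Two resolvent identities}\label{sec3}

Let $a\in\F$ be regular and $R_t:=(I-K_t)^{-1}$. For $f\in\F_0$, the function $F(t,r):=(R_tf)(r)$ satisfies
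\begin{equation}\label{F}
F(t,r)=f(r)+\int_t^\infty K(r,s)F(t,s)\,\d s.
\end{equation}
The last term is the integral of $K(r,t+\cdot)$ against $(I-\widetilde K_t)^{-1}f(t+\cdot)$ over $(0,\infty)$. So $F$ is smooth in $(t,r)$, and all its derivatives are $O(\e^{-\epsilon r})$. In the same way, $\kappa(t,s):=(R_tK(\cdot,t))(s)$ is smooth and all its derivatives are $O(\e^{-\epsilon(t+s)})$. Since $R_t$ is symmetric, \eqref{F} at $r=t$ gives
\begin{equation}\label{W}
(Wf)(t):=(R_tf)(t)=f(t)+\int_t^\infty\kappa(t,s)f(s)\,\d s.
\end{equation}
Thus $W-I$ is a Volterra operator. Acting in $t$ with $x$ as a parameter, $W$ preserves $\F$. We define
\[
u:=Wa\in\F,
\]
and we let $\Lambda$ be the operator \eqref{Lambda} for this $u$.

\begin{lem}\label{lem:res}
For $f,g\in\F_0$,
\begin{equation}\label{res}
\int_t^\infty g\,(R_tf)\,\d s=\int_t^\infty(Wg)(Wf)\,\d s\qquad\text{and}\qquad W(f')=\Lambda Wf.
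\end{equation}
Moreover,
\begin{equation}\label{tau}
\tau(t)=\exp\left[-\int_t^\infty(s-t)\langle u(s),u(s)\rangle\,\d s\right].
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{F} in $t$ gives $(I-K_t)\partial_tF=-K(\cdot,t)(Wf)(t)$, that is, $\partial_tF(t,r)=-\kappa(t,r)(Wf)(t)$. By \eqref{W}, the $t$-derivative of $\int_t^\infty g(s)F(t,s)\,\d s$ is then $-(Wg)(t)(Wf)(t)$. Integration from $+\infty$ yields the first identity.

Next, substitute $s=t+y$ in \eqref{F} and apply $\partial_t+\partial_r$. By \eqref{K} and the first identity,
\[
(I-K_t)(\partial_t+\partial_r)F=f'-\Big\langle a(\cdot),\int_t^\infty a\,(R_tf)\,\d s\Big\rangle=f'-\Big\langle a(\cdot),\int_t^\infty u\,(Wf)\,\d s\Big\rangle.
\]
Apply $R_t$ and put $r=t$. The left side becomes $(Wf)'(t)$, and we obtain the second identity.

Finally, \eqref{Kt} and the first identity give
\[
\frac{\tau'(t)}{\tau(t)}=-\tr\big[(I-\widetilde K_t)^{-1}\partial_t\widetilde K_t\big]=\int_t^\infty\langle a(s),(R_ta)(s)\rangle\,\d s=\int_t^\infty\langle u(s),u(s)\rangle\,\d s.
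\]
Since $\tau(+\infty)=1$, this proves \eqref{tau}.
\end{proof}

\section{The hierarchy: proof of Theorem \ref{main}, part 1}\label{sec4}

The iterates of $\mathcal L^u_\pm$ have a closed form for every $u\in\F$. For $k\ge0$ put $u_k:=\Lambda^ku$ and
\begin{equation}\label{Uk}
U_k(t,s):=\sum_{j=0}^{k-1}(-1)^j\langle u_{k-1-j}(t),u_j(s)\rangle,\qquad e_k(t):=u_k(t)-\int_t^\infty U_k(t,s)u(s)\,\d s.
\end{equation}
In particular $U_0=0$ and $e_0=u$.

\begin{lem}\label{lem:rec}
We have $\mathcal L^u_-e_k=\im e_{k+1}$ for even $k$, and $\mathcal L^u_+e_k=\im e_{k+1}$ for odd $k$. Consequently $(\mathcal L^u_+\mathcal L^u_-)^nu=(-1)^ne_{2n}$.
\end{lem}

\begin{proof}
Write $\theta:=(-1)^k$ and $\gamma(t,s):=\langle u(t),u(s)\rangle$. The definition of $U_k$ gives $U_k(s,t)=-\theta U_k(t,s)$ and
\[
U_{k+1}(t,s)=\partial_tU_k(t,s)+\int_t^\infty\gamma(t,r)U_k(r,s)\,\d r+\theta\langle u(t),u_k(s)\rangle.
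\]
By this symmetry and the definition of $e_k$, the part of the integral with $r>s$ equals $\theta\langle u(t),e_k(s)-u_k(s)\rangle$. Hence, for $s\ge t$,
\begin{equation}\label{step}
U_{k+1}(t,s)=\partial_tU_k(t,s)+\int_t^s\gamma(t,r)U_k(r,s)\,\d r+\theta\langle u(t),e_k(s)\rangle.
\end{equation}
Multiply by $u(s)$ and integrate over $s>t$. The left side gives $u_{k+1}-e_{k+1}$. After an exchange of the order of integration, the first two terms on the right give $\Lambda(u_k-e_k)+U_k(t,t)u(t)$. Therefore
\begin{equation}\label{step2}
e_{k+1}(t)=(\Lambda e_k)(t)-\theta\int_t^\infty\langle u(t),e_k(s)\rangle u(s)\,\d s-U_k(t,t)u(t).
\end{equation}
For even $k$ the kernel $U_k$ is antisymmetric, so $U_k(t,t)=0$. For odd $k$ it is symmetric and $U_{k+1}(t,t)=0$, so \eqref{step} at $s=t$ gives $\frac{\d}{\d t}U_k(t,t)=2\langle u(t),e_k(t)\rangle$. In both cases
\[
-U_k(t,t)=(1-\theta)\int_t^\infty\langle u(s),e_k(s)\rangle\,\d s.
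\]
Now compare \eqref{step2} with \eqref{Lpm}.
\end{proof}

When $u=Wa$, we can express $e_{2n}$ through $a$.

\begin{prop}\label{prop:key}
Let $a\in\F$ be regular with $xa\in\F$, and let $u=Wa$. Put $f:=(P+x)a$ and
\[
G(r,s):=\int_0^\infty\big[\langle f(r+y),a(s+y)\rangle-\langle a(r+y),f(s+y)\rangle\big]\d y.
\]
If $G_t$ denotes the operator with kernel $G$ on $L^2(t,\infty)$, then
\begin{equation}\label{key}
\big((\mathcal L^u_+\mathcal L^u_-)^nu\big)(t)+(t+x)u(t)=\big(R_t[f+G_tR_ta]\big)(t).
\end{equation}
In particular, if $(P+x)a=0$, then $u$ solves \eqref{PII}.
\end{prop}

\begin{proof}
Fix $t$ and write $Q:=R_ta$. The two identities \eqref{res} give $u_j=Wa^{(j)}$ and $\int_t^\infty u_j(s|y)u(s|x)\,\d s=\int_t^\infty a^{(j)}(s|y)Q(s|x)\,\d s$. So \eqref{Uk} becomes
\begin{equation}\label{e2n}
e_{2n}(t)=\Big(R_t\Big[a^{(2n)}-\int_t^\infty S(\cdot,s)Q(s)\,\d s\Big]\Big)(t),\qquad S(r,s):=\sum_{j=0}^{2n-1}(-1)^j\langle a^{(2n-1-j)}(r),a^{(j)}(s)\rangle.
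\end{equation}
The sum $(\partial_r+\partial_s)S$ telescopes to $\langle a^{(2n)}(r),a(s)\rangle-\langle a(r),a^{(2n)}(s)\rangle$. Insert $(-1)^na^{(2n)}(r)=f(r)-(r+x)a(r)$, and likewise at $s$. The terms with $x$ cancel, and integration in the direction $(1,1)$ gives
\[
(-1)^nS(r,s)=(r-s)K(r,s)-G(r,s).
\]
Hence $(-1)^n$ times the square bracket in \eqref{e2n} equals $f+G_tQ-h$, where
\[
h(r):=(r+x)a(r)+\int_t^\infty(r-s)K(r,s)Q(s)\,\d s.
\]
Since $a=(I-K_t)Q$, we have $h=(I-K_t)[(\cdot+x)Q]$. Thus $(R_th)(t)=(t+x)Q(t)=(t+x)u(t)$, and Lemma \ref{lem:rec} gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $a=\lambda^{\frac12}\Ai_n(t+x)$, which is regular by Lemma \ref{lem:reg}, and let $u=Wa\in\F$. Lemma \ref{lem:Ai} gives $(P+x)a=0$, so $u$ solves \eqref{PII} by Proposition \ref{prop:key}. Formula \eqref{W} is \eqref{jost}, and \eqref{tau} is \eqref{TW}.
\end{proof}

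\section{Uniqueness: proof of Theorem \ref{main}, part 2}\label{sec5}

We show that every admissible solution of \eqref{PII} comes from a solution $a$ of the linear equation, and then that the boundary condition identifies $a$. Sums and products of Volterra operators are Volterra operators. If $V$ is one, then $I+V$ is invertible on every $L^2(t,\infty)$, because the terms of its Neumann series decay factorially.

\begin{lem}\label{lem:inv}
For every $u\in\F$ there is a Volterra operator $M$ preserving $\F$ such that $a:=(I+M)u$ is regular and its operator \eqref{W} satisfies $Wa=u$.
\end{lem}

\begin{proof}
With $\gamma(t,s)=\langle u(t),u(s)\rangle$, consider
\[
\partial_t\mu(t,z)=\gamma(t,t+z)+\int_0^z\mu(t,y)\gamma(t+y,t+z)\,\d y,\qquad z\ge0.
\]
This is a linear differential equation in $t$, in the Banach space of continuous functions of $z$ with norm $\sup_z\e^{\epsilon z}|\mu(z)|$. Its coefficients and all their $t$-derivatives are $O(\e^{-2\epsilon t})$ in norm. Picard iteration from $t=+\infty$ gives a solution on $\R$ which obeys the same bounds. So $m(t,s):=\mu(t,s-t)$ is the kernel of a Volterra operator $M$ that preserves $\F$.

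Put $b(t,s):=u(t)+\int_t^sm(t,r)u(r)\,\d r$, and let $\nabla$ be the derivative in the direction $(1,1)$. Then
\[
\nabla m(t,s)=\langle b(t,s),u(s)\rangle,\qquad\partial_sb(t,s)=m(t,s)u(s),\qquad b(s,s)=u(s),\qquad b(t,\infty)=a(t).
\]
For $s\ge t$ it follows that
\[
\nabla\left[m(t,s)+\int_s^\infty m(t,r)m(s,r)\,\d r\right]=\langle b(t,s),b(s,s)\rangle+\int_s^\infty\partial_r\langle b(t,r),b(s,r)\rangle\,\d r=\langle a(t),a(s)\rangle.
\]
By \eqref{K}, the square bracket equals $-K(t,s)$. This says that $I-K_t=(I+M)(I+M^\top)$ on every $L^2(t,\infty)$, where $M^\top$ is the transpose. Hence $a$ is regular, and $Q=R_ta$ satisfies $(I+M^\top)Q=u$. Explicitly, $Q(s)+\int_t^sm(r,s)Q(r)\,\d r=u(s)$, and $s=t$ gives $Wa=u$.
\end{proof}

\begin{lem}\label{lem:lin}
If $u\in\F$ solves \eqref{PII}, then the function $a$ of Lemma \ref{lem:inv} solves $(P+x)a=0$.
\end{lem}

\begin{proof}
Equation \eqref{PII} shows that $xu\in\F$, so $xa=(I+M)(xu)\in\F$. Thus \eqref{key} holds, and its left side is zero. Let
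\[
\Phi(t):=\sup_{s\ge t}\|f(s)\|_{L^2(\sigma)},\qquad\Psi(t):=\int_t^\infty\e^{-\epsilon s}\Phi(s)\,\d s.
\]
For $r,s\ge t\ge T$ we have $|G(r,s)|\le C\Psi(t)$ and $\|(R_ta)(s)\|_{L^2(\sigma)}\le C\e^{-\epsilon s}$. Expanding the right side of \eqref{key} by \eqref{W}, we find $\|f(t)\|_{L^2(\sigma)}\le C\Psi(t)$. As $\Psi$ is non-increasing, $\Phi\le C\Psi$, and Gronwall's inequality forces $\Phi=0$. Hence $G=0$. Now \eqref{key} reads $Wf(\cdot|x)=0$ for every $x$, so $f=0$.
\end{proof}

It remains to study the linear equation. Let $\mathcal D$ be the set of nonzero $\phi\in\F_0$ with $P\phi=0$, and put $E_\phi(t):=\sup_{s\ge t}|\phi(s)|$. A nonzero solution of $P\phi=0$ that decays exponentially lies in $\mathcal D$, since the equation and interpolation bound each derivative by a polynomial times $\sup_{[t,t+1]}|\phi|$.

We call $\phi\in\mathcal D$ \emph{recessive} if no nonzero solution of $P\psi=0$ is $o(E_\phi)$ at $+\infty$. Recessive solutions exist. Otherwise there would be an infinite sequence $\psi_1=\Ai_n,\psi_2,\ldots$ in $\mathcal D$ with $E_{\psi_{j+1}}=o(E_{\psi_j})$. Such a sequence is linearly independent, whereas the solution space has dimension $2n$.

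\begin{lem}\label{lem:compl}
Let $\phi\in\mathcal D$, and let $h$ be a tempered distribution supported in a half-line $[T,\infty)$, so that $h$ acts on $\F_0$. If $h(\phi(\cdot+x))=0$ for all $x\in\R$, then $h=0$.
\end{lem}

\begin{proof}
Let $H_j(x)$ be the value of $h$ on $s\mapsto s^j\phi(s+x)$. The equation $P\phi=0$ gives $H_{j+1}=-(-1)^nH_j^{(2n)}-xH_j$, so all $H_j$ vanish. The Fourier transform of $\phi(\cdot+x)h$ is analytic in a strip around $\R$, and its derivatives at $0$ are multiples of the $H_j(x)$. Hence $\phi(\cdot+x)h=0$ for every $x$. Near any given point, some translate of $\phi$ has no zero, so $h=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $N$ is a Volterra operator with $(P+x)N[\Ai_n(\cdot+x)]=0$ for all $x\in\R$, then $N=0$.
\end{lem}

\begin{proof}
For $g\in C_c^\infty(\R)$, the formula $h(\psi):=\int_\R[(Pg)(N\psi)-g\,(NP\psi)]\,\d t$ defines a tempered distribution supported in a half-line. If $\psi\in\F_0$ and $(P+x)\psi=0$, then
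\[
h(\psi)=\int_\R\big((P+x)g\big)(N\psi)\,\d t.
\]
By hypothesis this is zero for $\psi=\Ai_n(\cdot+x)$, so $h=0$ by Lemma \ref{lem:compl}.

Now let $\phi$ be recessive and take $\psi=\phi(\cdot+x)$. Since $g$ was arbitrary, $N\psi$ is a weak, hence classical, solution of $(P+x)N\psi=0$. By \eqref{small} it is $o(E_\phi(t+x))$, so it vanishes. Thus, for each $t$, the kernel $N(t,\cdot)$ on $(t,\infty)$ annihilates all translates of $\phi$. Lemma \ref{lem:compl} gives $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $u\in\F$ be any solution of \eqref{PII}. By Lemmas \ref{lem:inv} and \ref{lem:lin}, $u=Wa$ with $a=(I+M)u$ and $(P+x)a=0$. As $a$ determines $W$, it suffices to show that $a=\lambda^{\frac12}\Ai_n(t+x)$.

If \eqref{jost} holds, then $a=\lambda^{\frac12}(I+N)\Ai_n(\cdot+x)$ with the Volterra operator $N=M+V+MV$. Either $\lambda=0$, or $N=0$ by Lemma \ref{lem:rigid}, and the claim follows in both cases.

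If \eqref{bc} holds, then it also holds for $a$, by \eqref{small}. So for each $x$, the difference $a(t|x)-\lambda^{\frac12}\Ai_n(t+x)$ equals $\psi(t+x)$ with $P\psi=0$ and $\psi=o(E)$. For $n\le2$, Lemma \ref{lem:recessive} below gives $\psi=0$.
\end{proof}

\appendix

\section{The leading order boundary condition}\label{appA}

We use the classical Liouville-Green asymptotics, a consequence of Levinson's theorem \cite[Chapter 2]{Eas}. The equation $P\phi=0$ has a basis of solutions $\phi_0,\ldots,\phi_{2n-1}$ such that, as $t\to+\infty$,
\begin{equation}\label{LG}
\phi_j(t)=(1+o(1))\,t^{-\frac{2n-1}{4n}}\exp\left(\frac{2n}{2n+1}\,\im\zeta_j\,t^{\frac{2n+1}{2n}}\right),\qquad\zeta_j:=\e^{\frac{\im\pi(2j+1)}{2n}}.
\end{equation}

\begin{lem}\label{lem:recessive}
The function $\Ai_n$ is recessive if and only if $n\le2$.
\end{lem}

\begin{proof}
Put $\rho_j:=\Im\zeta_j$. For a nonzero solution $\phi=\sum c_j\phi_j$, let $\rho(\phi)$ be the least $\rho_j$ with $c_j\ne0$, and let $\phi_\ast$ be a basis element that attains it. At most two $\phi_j$ share a value of $\rho_j$, and their phases then rotate in opposite directions with growing speed. So $\phi=O(|\phi_\ast|)$, and there is $c>0$ such that $|\phi|\ge c|\phi_\ast|$ at some point of $[t,t+1]$ for all large $t$. Consequently, for $\phi\in\mathcal D$ we have $\rho(\phi)>0$, and a nonzero solution $\psi$ is $o(E_\phi)$ exactly when $\rho(\psi)>\rho(\phi)$.

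For $n\le2$ the $\rho_j$ take only one positive value, so $\Ai_n$ is recessive. For $n\ge3$ we have $\rho_1>\rho_0$, and it is enough to show that $\rho:=\rho(\Ai_n)\le\rho_0$. Fourier inversion in \eqref{contour} gives
\[
\int_\R\Ai_n(y)\e^{-\im y\zeta}\,\d y=\exp\left(\im\frac{\zeta^{2n+1}}{2n+1}\right),\qquad\Im\zeta>0.
\]
Take $\zeta=R\zeta_0$ with $R\to+\infty$. The right side has modulus $\exp(\rho_0R^{2n+1}/(2n+1))$. By \eqref{LG} and Lemma \ref{lem:Ai}, the modulus of the left side is at most
\[
C+C\int_0^\infty\exp\left(\rho_0Ry-\frac{2n}{2n+1}\,\rho\,y^{\frac{2n+1}{2n}}\right)\d y=\exp\left((1+o(1))\frac{(\rho_0R)^{2n+1}}{(2n+1)\rho^{2n}}\right).
\]
Comparing the two gives $\rho\le\rho_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By Lemma \ref{lem:recessive} there is $\phi\in\mathcal D$ with $\phi=o(E)$. Choose a continuous function $c\ne0$ of compact support, and put
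\[
a_\eta(t|x):=\lambda^{\frac12}\Ai_n(t+x)+\eta\,c(x)\phi(t+x),\qquad\eta\in\mathbb C.
\]
Then $a_\eta,xa_\eta\in\F$ and $(P+x)a_\eta=0$. The determinant $\tau_\eta(t)$ is smooth in $(t,\eta)$ and entire in $\eta$, and $\tau_0(t)\ne0$. Each of its zeros is therefore a simple zero in $\eta$ of some $\partial_\eta^j\tau_\eta(t)$. By the implicit function theorem, the $\eta$ for which $a_\eta$ is not regular lie on countably many smooth curves, so they form a null set.

Take any other $\eta\ne0$, and let $W_\eta$ be the operator \eqref{W} of $a_\eta$. Then $u_\eta:=W_\eta a_\eta\in\F$ solves \eqref{PII} by Proposition \ref{prop:key}, and satisfies \eqref{bc} by \eqref{small}. By Lemma \ref{lem:Ai}, both $u$ and $W_\eta[\Ai_n(\cdot+x)]$ are analytic in $x$. If $u_\eta=u$, then $c(x)W_\eta[\phi(\cdot+x)](t)$ is analytic in $x$ and has compact support, so it vanishes identically. This contradicts the injectivity of $W_\eta$.
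\end{proof}

\end{document}
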